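# Quasilinear parabolic problems beyond the duality pairing: a proof without Lipschitz truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Adimurthi, Byun and Kim on the existence of very weak solutions to parabolic problems of $p$-Laplace type in bounded domains with uniformly $p$-thick complement. We also reprove their a priori estimate below the natural exponent and their higher integrability theorem at the initial boundary. In place of the parabolic Lipschitz truncation, we solve a linear heat equation on $\mathbb R^n$ whose right-hand side has been cut off along a level set. No approximation hypothesis on the boundary datum is needed.

## 1. Introduction

This paper concerns very weak solutions of

$$
\begin{cases}u_t-\operatorname{div}\mathcal A(x,t,\nabla u)=0&\text{in }\Omega_T=\Omega\times(0,T),\\ u=w&\text{on the parabolic boundary of }\Omega_T.\end{cases}\tag{1.1}
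$$

Here $\mathcal A$ grows like the $p$-Laplacian, while $\nabla u$ and $\nabla w$ lie only in $L^{p-\beta}$ for a small $\beta>0$, so $u-w$ is not a test function. Adimurthi, Byun and Kim [2] proved an a priori estimate, a higher integrability theorem at $t=0$ and, as their main result, an existence theorem. We reprove all three.

The elliptic theory has two classical methods: the Hodge decomposition of Iwaniec and Sbordone [9] and the Lipschitz truncation of Lewis [17]. Kinnunen and Lewis [14] carried the second over to parabolic systems. All later parabolic work on this question that we know of relies on their construction. This includes the boundary results [1, 2], the refined truncation [7], the existence theorems [3, 4] under stronger assumptions on $\mathcal A$ and $\Omega$, and the double-phase theory [13]. The recent paper [12] removes an $L^2$ hypothesis from the theorem of [14], but uses that theorem. Our proof is a parabolic counterpart of the first method.

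### 1.1. Discussion of the a priori estimate

The function $v=u-w$ satisfies $v_t=\operatorname{div}F$, where $F$ has the size of $|\nabla v|^{p-1}$. For each $\lambda>0$ it therefore also solves the heat equation

$$v_t-\lambda^{p-2}\Delta v=\operatorname{div}(F-\lambda^{p-2}\nabla v).$$

We discard the field on the right wherever $|\nabla v|+|F|^{1/(p-1)}>\lambda$, and solve again. The new solution serves as the test function. It need not be Lipschitz or agree with $v$ anywhere: its energy inequality and the $L^r$ estimate for the heat equation suffice. The lateral boundary is handled by a partition of unity and Hardy's inequality.

Several ingredients are borrowed.

- Producing a test function by a linear singular integral, with an error of order $\beta$, is the idea of [9].
- Splitting along level sets to estimate such an error goes back to the commutator theorems of real interpolation [11].
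- The integration in $\lambda$ comes from [17], and the factor $\lambda^{p-2}$ is the intrinsic scaling of [6, 14].
- The partition with $\sum\eta_j^2=1$ is the IMS localization [5, §3.1].
- Condition (2.6) below imitates the distortion inequality of [10].

### 1.2. Discussion of the higher integrability estimate

The same inequality, with a bounded weight, gives $\nabla u\in L^p_{\rm loc}$ by absorption. Since $v$ vanishes at $t=0$, no cut-off in time is needed. The quantitative bound then follows from the ordinary energy identity and Sobolev's inequality. We use neither intrinsic cylinders nor Gehring's lemma.

### 1.3. Discussion of existence

The existence theorem concerns

$$
\begin{cases}u_t-\operatorname{div}\mathcal A(x,t,\nabla u)=0&\text{in }\Omega_T,\\ u=u_0&\text{on }\partial\Omega\times(0,T),\\ u=0&\text{on }\Omega\times\{0\}.\end{cases}\tag{1.2}
$$

As in [2, 9], we approximate and use local compactness. The approximations are weak solutions, so an elementary local estimate (Lemma 6.1) is all we need besides the a priori bound. We mollify the fields $\nabla u_0$ and $\vec u_0$, where $\partial_tu_0=\operatorname{div}\vec u_0$. This makes the approximating sequence assumed in [2] unnecessary.

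### 1.4. Outline of the paper

Section 2 fixes the assumptions and Section 3 states the theorems. Section 4 lists the textbook facts we use. Sections 5, 6 and 7 prove the a priori estimate, the higher integrability and the existence theorem, respectively.

## 2. Preliminaries

### 2.1. Notation

Throughout, $\Omega\subset\mathbb R^n$ is a bounded domain, $d(x)=\operatorname{dist}(x,\Omega^c)$, and $p>\max\{1,\frac{2n}{n+2}\}$. We put

$$a=\max\{1,p-1\},\qquad b=\min\{1,p-1\},\qquad q=p-\beta,\qquad 0<\beta\le b/4.$$

Thus $a+b=p$ and $q>a$. For $\Sigma\subset\mathbb R^n$ we write $\Sigma_T=\Sigma\times(0,T)$. The subscript "loc" refers to the space variable only. Unless stated otherwise, constants depend only on $n$, $p$ and the numbers $\Lambda_0,\Lambda_1$ below.

### 2.2. Capacity and Hardy's inequality

For a compact subset $E$ of a ball $B$, let $\operatorname{cap}_p(E,B)$ be the infimum of $\int|\nabla\varphi|^p$ over all $\varphi\in C_c^\infty(B)$ with $\varphi\ge1$ on $E$.

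**Definition 2.1.** The set $\Omega^c$ is *uniformly $p$-thick* with constants $b_0,r_0$ if, for all $y\in\partial\Omega$ and $0<r\le r_0$,

$$\operatorname{cap}_p(\overline{B_r(y)}\setminus\Omega,B_{2r}(y))\ge b_0\operatorname{cap}_p(\overline{B_r(y)},B_{2r}(y)).$$

This condition, which is automatic for $p>n$, is used only through the following result.

**Theorem 2.2** (Lewis [16]; see also [8, 15]). *If $\Omega^c$ is uniformly $p$-thick, there are $\varepsilon_0,C_H>0$, depending only on $n,p,b_0$ and $r_0/\operatorname{diam}\Omega$, such that*

$$\int_\Omega\frac{|f|^q}{d^q}\le C_H\int_\Omega|\nabla f|^q\qquad\text{for }f\in W_0^{1,q}(\Omega),\quad p-\varepsilon_0\le q\le p.\tag{2.1}$$

These references assume thickness at all radii. For bounded $\Omega$, this follows from Definition 2.1 after changing $b_0$ by a factor depending on $r_0/\operatorname{diam}\Omega$. Uniformity in $q$ follows from the maximal theorem and the pointwise inequality $|f|\le Cd\,(M|\nabla f|^{q_0})^{1/q_0}$, proved in [8, 15] for some $q_0<p$.

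### 2.3. Structural assumptions

The Carathéodory function $\mathcal A:\Omega_T\times\mathbb R^n\to\mathbb R^n$ satisfies

$$\mathcal A(x,t,\xi)\cdot\xi\ge\Lambda_0|\xi|^p-h_0^p,\qquad|\mathcal A(x,t,\xi)|\le\Lambda_1|\xi|^{p-1}+h_0^{p-1},\tag{2.2}$$

where $0\le h_0\in L^p(\Omega_T)$. For the existence theorem only, we also assume

$$(\mathcal A(x,t,\xi)-\mathcal A(x,t,\xi'))\cdot(\xi-\xi')\ge\Lambda_0(|\xi|^2+|\xi'|^2)^{\frac{p-2}2}|\xi-\xi'|^2.\tag{2.3}$$

We usually write $\mathcal A(\xi)$ for $\mathcal A(x,t,\xi)$.

### 2.4. Function spaces and notion of solution

We norm $W_0^{1,r}(\Omega)$ by $\|\nabla f\|_r$. By the Hahn–Banach theorem, each element of $L^r(0,T;W^{-1,r}(\Omega))$ is the divergence of a field in $L^r(\Omega_T)$ with the same norm. So the boundary data of [2] satisfy

$$w\in L^q(0,T;W^{1,q}(\Omega)),\qquad w_t=\operatorname{div}\vec w,\qquad\vec w\in L^{\frac q{p-1}}(\Omega_T;\mathbb R^n).\tag{2.4}$$

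A *very weak solution* is a function $u\in L^q(0,T;W^{1,q}_{\rm loc}(\Omega))$ that solves the equation in distributions. The lateral condition means $u-w\in L^q(0,T;W_0^{1,q}(\Omega))$. The initial condition means $\frac1h\int_0^h(u-w)\,dt\to0$ in $L^1_{\rm loc}(\Omega)$ as $h\downarrow0$. In [2] this convergence is required in $L^2_{\rm loc}$, which is stronger.

**Definition 2.3.** Let $U\subset\mathbb R^n$ be open, and let $v$ and the vector field $F$ lie in $L^1(0,T;L^1_{\rm loc}(U))$. We call $(v,F)$ a *pair in $U$* if

$$\iint_{U_T}v\varphi_t=\iint_{U_T}F\cdot\nabla\varphi\qquad\text{for all }\varphi\in C_c^\infty(U\times(-\infty,T)).\tag{2.5}$$

Equivalently, $v(t)=\operatorname{div}\int_0^tF$ in $\mathcal D'(U)$ for almost every $t$.

If $u$ is a very weak solution and $u=w$ at $t=0$, then $(u-w,\mathcal A(\nabla u)-\vec w)$ is a pair in $\Omega$. To see this, test with $\varphi\min\{1,t/h\}$ and let $h\downarrow0$.

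**Lemma 2.4.** *There are $K,K_1\ge1$, depending only on $p,\Lambda_0,\Lambda_1$, with the following property. For $\xi,G,W\in\mathbb R^n$, set $F=\mathcal A(\xi+G)-W$ and $\Theta=h_0+|G|+|W|^{1/(p-1)}$. Then*

$$\big(|\xi|+|F|^{\frac1{p-1}}\big)^p\le KF\cdot\xi+(K_1\Theta)^p.$$

*Proof.* Let $y=|\xi+G|$. The left side is at most $C(y^p+\Theta^p)$. By (2.2) and Young's inequality,

$$F\cdot\xi\ge\Lambda_0y^p-h_0^p-(\Lambda_1y^{p-1}+h_0^{p-1})|G|-|W|(y+|G|)\ge\tfrac12\Lambda_0y^p-C\Theta^p.\qquad\square$$

For a pair with $\nabla v$ locally integrable, we always write $e=|\nabla v|+|F|^{1/(p-1)}$. We call the pair *coercive with datum* $\Xi\ge0$ if

$$e^p\le KF\cdot\nabla v+\Xi^p\qquad\text{almost everywhere.}\tag{2.6}$$

By Lemma 2.4, the pair $(u-w,\mathcal A(\nabla u)-\vec w)$ is coercive with datum $K_1\Theta_w$, where

$$\Theta_w=h_0+|\nabla w|+|\vec w|^{\frac1{p-1}}.$$

## 3. Main theorems

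**Theorem 3.1** (A priori estimate). *Assume (2.2) and let $\Omega^c$ be uniformly $p$-thick. There is $\beta_1=\beta_1(n,p,\Lambda_0,\Lambda_1,b_0,r_0/\operatorname{diam}\Omega)>0$ such that, if $0<\beta\le\beta_1$ and $w$ satisfies (2.4), every very weak solution of (1.1) obeys*

$$\iint_{\Omega_T}|\nabla u|^{q}\le C\iint_{\Omega_T}\big(|\nabla w|^q+h_0^q\big)+C\|w_t\|^{\frac q{p-1}}_{L^{\frac q{p-1}}(0,T;W^{-1,\frac q{p-1}}(\Omega))},$$

*with $C=C(p,\Lambda_0,\Lambda_1)$.*

**Theorem 3.2** (Higher integrability). *Assume (2.2), and let $w$ satisfy (2.4) with $p$ in place of $q$. There is $\beta_2=\beta_2(n,p,\Lambda_0,\Lambda_1)>0$ such that, if $0<\beta\le\beta_2$, every very weak solution with $u=w$ at $t=0$ belongs to $L^p(0,T;W^{1,p}_{\rm loc}(\Omega))$. Moreover, for $B_{2\rho}\Subset\Omega$ and $0<\tau\le T$,*

$$\frac1{\rho^{n+2}}\iint_{(B_\rho)_\tau}|\nabla u|^p\le C\Big(\frac1{\rho^{n+2}}\iint_{(B_{2\rho})_\tau}|\nabla u-\nabla w|^q\Big)^{\frac2{2-\beta}}+\frac C{\rho^{n+2}}\iint_{(B_{2\rho})_\tau}\Theta_w^p.\tag{3.1}$$

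The main result is the following.

**Theorem 3.3** (Existence). *Assume (2.2) and (2.3), and let $\Omega^c$ be uniformly $p$-thick. There is $\beta_0>0$, depending on the same quantities as $\beta_1$, with the following property. If $0<\beta\le\beta_0$, and $u_0$ satisfies (2.4) and vanishes at $t=0$, then (1.2) has a very weak solution*

$$u\in L^q(0,T;u_0+W_0^{1,q}(\Omega))\cap C([0,T];L^2_{\rm loc}(\Omega)),\qquad u(0)=0.$$

*In addition, $u\in L^p(0,T;W^{1,p}_{\rm loc}(\Omega))$ and $u-u_0\in L^2(\Omega_T)$.*

**Remark 3.4.** These results correspond to Theorems 3.1, 3.4 and 3.7 of [2], and they include the corollaries given there for zero initial data. The statements differ as follows.

1. We do not assume $w_t\in L^1_{\rm loc}$, an approximating sequence for $u_0$, or $u\in L^2$. That $u_0$ vanishes at $t=0$ is also required in [2], as part of the initial condition.
2. Theorem 3.7 of [2] is printed with $C^0(0,T;L^2(\Omega))$, but its proof concludes with $C^0(0,T;L^2_{\rm loc}(\Omega))$. The local space is the correct one: Example 7.2 shows that the global statement is false.
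3. The definition of solution in [2] includes $u\in L^2(\Omega_T)$. Our solution has this property whenever $u_0$ does, which is automatic if $q\ge2$. Otherwise no solution has it, by Lemma 7.1.
4. In [2] the dependence on $r_0$ is listed without $\operatorname{diam}\Omega$. The capacity condition is applied there at radii up to $\operatorname{diam}\Omega$, so the same ratio enters. Some such dependence is to be expected, in view of the sharp bounds for perforated domains in [18].
5. For a cylinder of radius $\rho$ and height $s$ whose double meets $\{t=0\}$, (3.1) gives the estimate of [2]. The exponent there is $\frac2{2-\beta}$ for $p\ge2$ and larger for $p<2$. The constant in the averaged form depends on an upper bound for $s/\rho^2$; the proof in [2] is written for a normalized cylinder. For interior cylinders, [2] refers to [14].

## 4. Some well known lemmas

### 4.1. The heat equation on $\mathbb R^n$

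Given $\ell>0$, write $D\varphi=(\nabla\varphi,\varphi/\ell)\in\mathbb R^{n+1}$.

**Lemma 4.1.** *Let $\mu,\ell>0$, $1<r<\infty$ and $H\in L^r(\mathbb R^n_T;\mathbb R^{n+1})$. There is a unique $\phi=\mathcal SH\in L^r(0,T;W^{1,r}(\mathbb R^n))$ with*

$$\iint\phi\,\varphi_t=\mu\iint(D\phi-H)\cdot D\varphi\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^n\times(-\infty,T)).\tag{4.1}$$

*The linear operator $\mathcal S$ does not depend on $r$, and*

$$\|D\phi\|_r\le C(n,r)\|H\|_r.\tag{4.2}$$

*If $H\in L^2$, then*

$$\iint(D\phi-H)\cdot D\phi\le0.\tag{4.3}$$

*Proof.* The substitution $\phi(x,t)=\ell\tilde\phi(x/\ell,\mu t/\ell^2)$ reduces matters to $\mu=\ell=1$. Then (4.1) is the Cauchy problem

$$\phi_t-\Delta\phi+\phi=H_{n+1}-\operatorname{div}(H_1,\dots,H_n),\qquad\phi(0)=0,$$

which is uniquely solved by Duhamel's formula. Extend $H$ by zero. Up to constants, the entries of $H\mapsto D\phi$ are the Fourier multipliers $\xi^\alpha/(1+i\tau+|\xi|^2)$ with $|\alpha|\le2$. They are bounded on $L^r(\mathbb R^{n+1})$ by the Marcinkiewicz multiplier theorem [20, Ch. IV, §6]. Finally, the integral in (4.3) equals $-\frac1{2\mu}\|\phi(T)\|_2^2$. $\square$

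### 4.2. Weak solutions

The next three facts are standard; see [19, §§III.1 and III.4].

**Lemma 4.2** (Energy identity). *Let $(v,F)$ be a pair in $U$ with $v\in L^p(0,T;W^{1,p}_{\rm loc}(U))$ and $F\in L^{p'}(0,T;L^{p'}_{\rm loc}(U))$. Then $v\in C([0,T];L^2_{\rm loc}(U))$ and $v(0)=0$. For every Lipschitz $\eta$ with compact support in $U$,*

$$\frac12\int\eta^2v(t)^2=-\int_0^t\!\!\int F\cdot\nabla(\eta^2v).$$

**Lemma 4.3** (Monotone operators). *Let $\mathcal B(x,t,\xi)$ be a Carathéodory field that is monotone in $\xi$ and satisfies (2.2) for some constants and some function in $L^p(\Omega_T)$. Then there is $v\in L^p(0,T;W_0^{1,p}(\Omega))$ such that $(v,\mathcal B(\nabla v))$ is a pair in $\Omega$.*

**Lemma 4.4** (Aubin–Lions). *Let $B$ be a ball. A sequence bounded in $L^p(0,T;W^{1,p}(B))$, with time derivatives bounded in $L^{p'}(0,T;W^{-1,p'}(B))$, is precompact in $L^p(B_T)$.*

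## 5. A priori estimates

### 5.1. The test function and the crucial estimate

The following inequality holds for every pair, coercive or not.

**Proposition 5.1.** *Let $(v,F)$ be a pair in $U$ with $v\in L^q(0,T;W^{1,q}_{\rm loc}(U))$. Let $\eta$ be Lipschitz with compact support $\Sigma\subset U$, and suppose $0\le\eta\le1$ and $|\nabla\eta|\le1/\ell$. Let $g\in L^q(\Sigma_T)$ satisfy $g\ge e+|v|/\ell$. Then, for every $N\ge0$,*

$$\iint_{\Sigma_T}\frac{F\cdot\nabla(\eta^2v)}{\max\{g,N\}^\beta}\le C(n,p)\,\beta\iint_{\Sigma_T}\frac{g^p}{\max\{g,N\}^\beta}.\tag{5.1}$$

*Both integrands are read as $0$ where $g=0$.*

*Proof.* **Step 1: localization.** Set $V=\eta v$ and $\mathbf F=(\eta F,\ell F\cdot\nabla\eta)$, both extended by zero. Testing (2.5) with $\eta\varphi$ gives

$$\iint V\varphi_t=\iint\mathbf F\cdot D\varphi\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^n\times(-\infty,T)).\tag{5.2}$$

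On $\Sigma_T$ we have

$$\mathbf F\cdot DV=F\cdot\nabla(\eta^2v),\qquad|DV|\le2g,\qquad|\mathbf F|\le2g^{p-1}.$$

**Step 2: the test function.** Fix $\lambda>0$ and put

$$\mu=\lambda^{p-2},\qquad H=DV-\mathbf F/\mu,\qquad\sigma=g/\lambda.$$

Split $\Sigma_T$ into $E=\{g\le\lambda\}$ and $E'=\{g>\lambda\}$. Since $|H|+|\mathbf F|/\mu\le\lambda(2\sigma+4\sigma^{p-1})$,

$$|H|+|\mathbf F|/\mu\le6\lambda\sigma^b\ \text{ on }E,\qquad|H|\le6\lambda\sigma^a\ \text{ on }E'.\tag{5.3}$$

Let $\delta=b/2$ and $s=1+\delta/a$. Then

$$as=p-\delta\le q,\qquad bs'=p+a\ge p+\delta.\tag{5.4}$$

Thus $\chi_EH$ is bounded with bounded support, $\chi_{E'}H\in L^s$, and $V\in L^s(0,T;W^{1,s}(\mathbb R^n))$. Equation (5.2) is (4.1) for $V$ and $H$, so $V=\mathcal SH$. Hence

$$V=\phi+\psi,\qquad\phi=\mathcal S(\chi_EH),\qquad\psi=\mathcal S(\chi_{E'}H).$$

**Step 3: the estimate at level $\lambda$.** From $\mathbf F/\mu=D\phi+D\psi-H$ we get

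$$\mu^{-1}\mathbf F\cdot DV=(D\phi-H)\cdot D\phi+(D\phi+\mathbf F/\mu)\cdot D\psi.$$

The first term on the right has nonpositive integral over $E$, because by (4.3)

$$\iint_E(D\phi-H)\cdot D\phi\le\iint_{\mathbb R^n_T}(D\phi-\chi_EH)\cdot D\phi\le0.$$

For the second term we use Hölder's inequality, (4.2) with $r=s'$ and $r=s$, and (5.3). Young's inequality and (5.4) then give

$$
\begin{aligned}
\iint_E\mathbf F\cdot DV&\le\mu\big(\|D\phi\|_{s'}+\|\chi_E\mathbf F/\mu\|_{s'}\big)\|D\psi\|_s\\
&\le C\lambda^p\,\|\chi_E\sigma^b\|_{s'}\,\|\chi_{E'}\sigma^a\|_s\\
&\le C\lambda^p\Big(\iint_E\sigma^{p+\delta}+\iint_{E'}\sigma^{p-\delta}\Big).
\end{aligned}
$$

In other words,

$$\iint_{\{g\le\lambda\}}F\cdot\nabla(\eta^2v)\le C\iint_{\Sigma_T}g^p\min\Big\{\frac g\lambda,\frac\lambda g\Big\}^\delta.\tag{5.5}$$

**Step 4: integration in $\lambda$.** Multiply (5.5) by $\beta\lambda^{-1-\beta}$ and integrate over $(N,\infty)$. Fubini's theorem applies because $|\mathbf F\cdot DV|g^{-\beta}\le4g^q$, and the left side becomes that of (5.1). On the right, since $\beta\le\delta/2$,

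$$\int_N^\infty\min\Big\{\frac g\lambda,\frac\lambda g\Big\}^\delta\frac{d\lambda}{\lambda^{1+\beta}}\le\Big(\frac1{\delta-\beta}+\frac1{\delta+\beta}\Big)\max\{g,N\}^{-\beta}\le\frac3\delta\max\{g,N\}^{-\beta}.\qquad\square$$

### 5.2. Proof of Theorem 3.1

We prove the estimate for all coercive pairs, since Section 7 needs that form.

**Proposition 5.2.** *Let $\Omega^c$ be uniformly $p$-thick. There is $\beta_1>0$, as in Theorem 3.1, such that the following holds for $0<\beta\le\beta_1$. If $(v,F)$ is a coercive pair in $\Omega$ with datum $\Xi$, and if $v\in L^q(0,T;W^{1,q}_0(\Omega))$ and $e,\Xi\in L^q(\Omega_T)$, then*

$$\iint_{\Omega_T}e^q\le3\iint_{\Omega_T}\Xi^q.$$

*Proof.* Take $\beta\le\varepsilon_0$ and put $g=e+\Xi+16|v|/d$. By (2.1),

$$\iint_{\Omega_T}g^q\le C(1+C_H)\iint_{\Omega_T}(e^q+\Xi^q).\tag{5.6}$$

For $j\in\mathbb Z$ define

$$\eta_j=\cos\big(\tfrac\pi2(\log_2d-j)\big)\quad\text{on }\Sigma^j=\{2^{j-1}\le d\le2^{j+1}\},$$

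and $\eta_j=0$ elsewhere. Then $\sum_j\eta_j^2=1$ in $\Omega$, and each point lies in at most three of the compact sets $\Sigma^j$. With $\ell_j=2^{j-3}$ we have $|\nabla\eta_j|\le1/\ell_j$, and $|v|/\ell_j\le16|v|/d$ on $\Sigma^j$.

Apply (5.1) with $\eta=\eta_j$, $\ell=\ell_j$ and $N=0$, and sum over $j$. The series is dominated by $Cg^q$, and $\sum_j\nabla(\eta_j^2v)=\nabla v$. Therefore

$$\iint_{\Omega_T}g^{-\beta}F\cdot\nabla v\le C\beta\iint_{\Omega_T}g^q.\tag{5.7}$$

By Young's inequality, (2.6) and $g\ge\Xi$,

$$e^q=(g^{-\beta}e^p)^{q/p}(g^q)^{\beta/p}\le g^{-\beta}e^p+\beta g^q\le Kg^{-\beta}F\cdot\nabla v+\Xi^q+\beta g^q.$$

Integrating and using (5.7) and (5.6), we obtain

$$\iint_{\Omega_T}e^q\le\iint_{\Omega_T}\Xi^q+C(1+C_H)\beta\iint_{\Omega_T}(e^q+\Xi^q).$$

Choose $\beta_1\le\min\{b/4,\varepsilon_0\}$ with $C(1+C_H)\beta_1\le\frac12$, and absorb. $\square$

Theorem 3.1 follows by taking $v=u-w$, $F=\mathcal A(\nabla u)-\vec w$ and $\Xi=K_1\Theta_w$, where $\vec w$ is chosen with the same norm as $w_t$. $\square$

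## 6. Higher integrability at the initial boundary

In this section we also assume $\beta\le1/(n+2)$.

### 6.1. A Caccioppoli type inequality

**Lemma 6.1.** *Let $(v,F)$ be a coercive pair in $U$ with datum $\Xi$, and suppose $v,e,\Xi\in L^p(0,T;L^p_{\rm loc}(U))$. Then, for $B_{2\rho}\Subset U$ and $0<\tau\le T$,*

$$\frac1{\rho^{n+2}}\iint_{(B_\rho)_\tau}e^p\le C\Big(\frac1{\rho^{n+2}}\iint_{(B_{2\rho})_\tau}|\nabla v|^q\Big)^{\frac2{2-\beta}}+\frac C{\rho^{n+2}}\iint_{(B_{2\rho})_\tau}\Xi^p.$$

*Proof.* Translate the centre to $0$. Replacing $v$ by $\rho^{-1}v(\rho x,\rho^2t)$, and $F,\Xi$ by their values at $(\rho x,\rho^2t)$, we may take $\rho=1$. Double integrals below are over $(B_2)_\tau$. Put

$$\zeta=\min\{1,(2-|x|)_+\},\qquad\eta=\zeta^p,\qquad m(t)=\frac{\int\eta^2v(t)}{\int\eta^2}.$$

By (2.5), $m(0)=0$ and $m'\int\eta^2=-\int F\cdot\nabla(\eta^2)$. Together with Lemma 4.2 this gives

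$$\frac12\int\eta^2|v-m|^2(t)+\int_0^t\!\!\int\eta^2F\cdot\nabla v=-\int_0^t\!\!\int(v-m)F\cdot\nabla(\eta^2).$$

The last integrand is bounded in modulus by $2p(\zeta^2e)^{p-1}\zeta|v-m|$. So (2.6) and Young's inequality show that the finite quantity

$$\mathcal E=\sup_{t\le\tau}\int\eta^2|v-m|^2+\iint\eta^2e^p$$

satisfies

$$\mathcal E\le C\iint\Xi^p+C\iint\eta|v-m|^p.$$

On each time slice, $\eta\le\eta^\beta$ and Hölder's inequality give

$$\int\eta|v-m|^p\le\Big(\int\eta^2|v-m|^2\Big)^{\beta/2}\|v-m\|^q_{L^{2q/(2-\beta)}(B_2)}\le C\mathcal E^{\beta/2}\int_{B_2}|\nabla v|^q.$$

The last step is the Sobolev–Poincaré inequality, which applies because $n\beta\le2$. Integrate in time and absorb $\mathcal E$ by Young's inequality. $\square$

### 6.2. Proof of Theorem 3.2

Let $v=u-w$, $F=\mathcal A(\nabla u)-\vec w$ and $\Xi=K_1\Theta_w\in L^p(\Omega_T)$. It suffices to show that $v$ and $e$ lie in $L^p(0,T;L^p_{\rm loc}(\Omega))$, because Lemma 6.1 then gives (3.1). By scaling, we work in a ball $B_2\Subset\Omega$ centred at $0$.

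**Step 1: $v\in L^p((B_2)_T)$.** Let $v_\varepsilon$ be the mollification of $v$ in $x$, for small $\varepsilon$. Since $v(t)=\operatorname{div}\int_0^tF$, there is $M>0$ such that, on $(B_2)_T$,

$$|v_\varepsilon|\le M\varepsilon^{-n-1},\qquad\|v-v_\varepsilon\|_q\le M\varepsilon.$$

For large $k$, choose $\varepsilon$ with $M\varepsilon^{-n-1}=k$. Then

$$|\{|v|>2k\}\cap(B_2)_T|\le(M\varepsilon/k)^q=C(M)\,k^{-q\frac{n+2}{n+1}}.$$

Since $(n+2)\beta<p$, we have $q\frac{n+2}{n+1}>p$, and the claim follows.

**Step 2: $e\in L^p((B_1)_T)$.** Fix $N>0$ and let $\Phi(y)=\min\{y^p,N^\beta y^q\}$. This function is increasing, and $\Phi(y+y')\le2^p(\Phi(y)+y'^p)$. The quantity

$$I(r)=\iint_{(B_r)_T}\Phi(e)$$

is finite for $r\le2$.

Given $1\le r<R\le2$, put

$$\ell=R-r,\qquad\eta=\min\{1,(R-|x|)_+/\ell\},\qquad f=\Xi+|v|/\ell,\qquad g=e+f.$$

Using $g^p\le e^p+pg^{p-1}f$, then (2.6) and Young's inequality, we find

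$$\eta^2g^p\le KF\cdot\nabla(\eta^2v)+Cg^{p-1}f\le KF\cdot\nabla(\eta^2v)+\beta g^p+C(\beta)f^p.$$

Multiply by $N^\beta\max\{g,N\}^{-\beta}\le1$, integrate, and apply (5.1):

$$\iint_{(B_r)_T}\Phi(g)\le C\beta\iint_{(B_R)_T}\Phi(g)+C(\beta)\iint_{(B_R)_T}f^p.$$

Hence

$$I(r)\le C_1\beta\,I(R)+\frac{L}{(R-r)^p},\qquad L=C(\beta)\iint_{(B_2)_T}(\Xi^p+|v|^p),$$

where $C_1=C_1(n,p,\Lambda_0,\Lambda_1)$. By Step 1, $L$ is finite, and it does not depend on $N$.

Choose $\beta_2\le\min\{b/4,1/(n+2)\}$ with $C_1\beta_2\le2^{-p-1}$. Iterating along the radii $2-2^{-i}$ gives

$$I(1)\le2^{-(p+1)j}I(2)+2^{p+1}L\qquad\text{for all }j.$$

Let $j\to\infty$ and then $N\to\infty$. By monotone convergence, $\iint_{(B_1)_T}e^p\le2^{p+1}L$. $\square$

## 7. Proof of Theorem 3.3

Let $\beta_0=\min\{\beta_1,\frac1{n+2},\beta_3\}$, where $\beta_3$ comes from Lemma 7.1 below. Write $\partial_tu_0=\operatorname{div}\vec u_0$. Since $u_0$ vanishes at $t=0$, $(u_0,\vec u_0)$ is a pair in $\Omega$.

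**Step 1: approximation.** Extend $u_0$, $\nabla u_0$ and $\vec u_0$ by zero outside $\Omega_T$. Convolve them with a smooth probability kernel supported in $B_{1/k}\times(0,1/k)$, and call the results $w_k$, $G_k$ and $W_k$. These functions are smooth and bounded. In $\Omega^k=\{d>1/k\}$ we have $G_k=\nabla w_k$, and $(w_k,W_k)$ is a pair there.

Lemma 4.3 gives $v_k\in L^p(0,T;W_0^{1,p}(\Omega))$ such that

$$\big(v_k,\ \mathcal A(\nabla v_k+G_k)-W_k\big)$$

is a pair in $\Omega$. By Lemma 2.4 it is coercive with datum $K_1(h_0+|G_k|+|W_k|^{1/(p-1)})$. Convolution does not increase Lebesgue norms, so Proposition 5.2 yields

$$\iint_{\Omega_T}|\nabla v_k|^q\le C\iint_{\Omega_T}\Theta_{u_0}^q.\tag{7.1}$$

Along a subsequence, $v_k\rightharpoonup v$ in $L^q(0,T;W_0^{1,q}(\Omega))$. Put $u=u_0+v$ and $u_k=w_k+v_k$. Then $u_k\rightharpoonup u$ in $L^q(\Omega_T)$, and $u$ has the required lateral boundary values.

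**Step 2: local compactness.** Let $\mathcal A_k=\mathcal A(\nabla u_k)$. In $\Omega^k$, $(u_k,\mathcal A_k)$ is a pair, and it is coercive with datum $K_1h_0$. Fix a ball $B$ with $2B\Subset\Omega$ and take $k$ large. By (7.1) and Lemma 6.1, $\nabla u_k$ is bounded in $L^p(B_T)$ and $\mathcal A_k$ is bounded in $L^{p'}(B_T)$.

For a fixed $\varphi\in C_c^\infty(B)$ with $\int\varphi=1$, the means

$$\int u_k(t)\varphi=-\int_0^t\!\!\int\mathcal A_k\cdot\nabla\varphi$$

are uniformly bounded. By Poincaré's inequality, $u_k$ is bounded in $L^p(0,T;W^{1,p}(B))$. Lemma 4.4 now gives $u_k\to u$ in $L^p(B_T)$.

**Step 3: passage to the limit.** Let $\eta\in C_c^\infty(B)$. Lemma 4.2, applied to the pair $(u_k-u_j,\mathcal A_k-\mathcal A_j)$, gives

$$\frac12\int\eta^2|u_k-u_j|^2(t)+\int_0^t\!\!\int\eta^2(\mathcal A_k-\mathcal A_j)\cdot\nabla(u_k-u_j)\le\iint_{B_T}|\nabla(\eta^2)|\,|\mathcal A_k-\mathcal A_j|\,|u_k-u_j|.$$

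By Step 2, the right side tends to $0$ as $j,k\to\infty$. Hence $u_k\to u$ in $C([0,T];L^2_{\rm loc}(\Omega))$, and $u(0)=0$.

With $Y^2=|\nabla u_k|^2+|\nabla u_j|^2$, condition (2.3) also gives

$$J:=\iint\eta^2Y^{p-2}|\nabla u_k-\nabla u_j|^2\to0.$$

The integral $\iint\eta^2|\nabla u_k-\nabla u_j|^p$ is at most $CJ$ if $p\ge2$. If $p<2$, it is at most $J^{p/2}(\iint\eta^2Y^p)^{1-p/2}$ by Hölder's inequality. In either case $\nabla u_k\to\nabla u$ in $L^p(0,T;L^p_{\rm loc}(\Omega))$.

By (2.2) and the continuity of $\mathcal A$ in $\xi$, it follows that $\mathcal A_k\to\mathcal A(\nabla u)$ in $L^{p'}(0,T;L^{p'}_{\rm loc}(\Omega))$. Passing to the limit in (2.5) shows that $u$ solves (1.2).

The remaining assertion, $u-u_0\in L^2(\Omega_T)$, is the next lemma applied to $(v,\mathcal A(\nabla u)-\vec u_0)$. $\square$

**Lemma 7.1.** *Let $\Omega^c$ be uniformly $p$-thick. There is $\beta_3=\beta_3(n,p,\varepsilon_0)>0$ such that the following holds for $\beta\le\beta_3$. If $(v,F)$ is a pair in $\Omega$ with $v\in L^q(0,T;W_0^{1,q}(\Omega))$ and $F\in L^{q/(p-1)}(\Omega_T)$, then $v\in L^2(\Omega_T)$.*

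*Proof.* We may assume $q<2$. Let $\kappa=1+\frac n2-\frac nq$. Since $p>\max\{1,\frac{2n}{n+2}\}$, we can choose $\beta_3\le\varepsilon_0$ so that $\kappa>0$ and $n\beta\le2\kappa q(q-1)$ for all $\beta\le\beta_3$. Constants in this proof may depend on $C_H$, $T$ and $F$.

Fix a time $t$ outside a null set, and put $f=v(t)$ and $X=\|\nabla f\|_q$. We may assume $X>0$. For $\varepsilon>0$, let $\theta=\min\{1,(d/\varepsilon-1)_+\}$, and let $f_\varepsilon\in C_c^\infty(\Omega)$ be the mollification of $\theta f$ at scale $\varepsilon/2$. By (2.1), $\|\nabla(\theta f)\|_q\le CX$ and $\|f-\theta f\|_q\le C\varepsilon X$. Therefore

$$\|f-f_\varepsilon\|_q\le C\varepsilon X,\qquad\|\nabla f_\varepsilon\|_q\le CX,\qquad\|\nabla f_\varepsilon\|_{q/(1-\beta)}\le C\varepsilon^{-n\beta/q}X.$$

The first two bounds and the Gagliardo–Nirenberg inequality give $\|f-f_\varepsilon\|_2\le C\varepsilon^\kappa X$. Moreover, $f=\operatorname{div}\int_0^tF$, and $q/(1-\beta)$ is the conjugate exponent of $q/(p-1)$. Hence

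$$\|f\|_2^2\le\|f-f_\varepsilon\|_2^2+2\int ff_\varepsilon\le C\varepsilon^{2\kappa}X^2+C\varepsilon^{-n\beta/q}X.$$

Taking $\varepsilon^{2\kappa}=1/X$ yields

$$\|v(t)\|_2^2\le C\big(X+X^{1+\frac{n\beta}{2\kappa q}}\big)\le C(1+X^q),$$

which is integrable in $t$. $\square$

**Example 7.2.** In Theorem 3.3, $L^2_{\rm loc}(\Omega)$ cannot be replaced by $L^2(\Omega)$, even under the hypotheses of [2]. Consider the heat equation on $\Omega=(0,1)$. Let $\Gamma$ be the heat kernel, extended by zero for $t\le0$. Fix $t_0\in(0,T)$ and set

$$u_0(x,t)=\int_0^\infty y^{-1/2}\,\Gamma(x+y,t-t_0)\,dy.$$

This function is smooth and caloric for $x>0$, and it vanishes for $t\le t_0$. For $t>t_0$ it equals $(t-t_0)^{-1/4}P(x/\sqrt{t-t_0})$, where $P>0$ and both $P$ and $P'$ have Gaussian decay on $[0,\infty)$.

Thus (2.4) holds for every $q\in(1,2)$, with $\vec u_0=\partial_xu_0$. The translates $u_0(x+1/k,t)$ form an approximating sequence of the kind required in [2]. For small $\beta$, Theorem 3.1 applied to the difference of two solutions shows that $u_0$ is the only very weak solution of (1.2). But $\|u_0(t)\|_{L^2(\Omega)}$ is zero for $t\le t_0$ and tends to $\|P\|_{L^2(0,\infty)}>0$ as $t\downarrow t_0$.

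## References

1. K. Adimurthi, S.-S. Byun, *Boundary higher integrability for very weak solutions of quasilinear parabolic equations*, arXiv:1802.09176.
2. K. Adimurthi, S.-S. Byun, W. Kim, *Partial existence result for homogeneous quasilinear parabolic problems beyond the duality pairing*, arXiv:1811.08554.
3. K. Adimurthi, S.-S. Byun, W. Kim, *An existence result for nonhomogeneous quasilinear parabolic equations beyond the duality pairing*, arXiv:1901.01998.
4. M. Bulíček, J. Burczak, S. Schwarzacher, *Well posedness of nonlinear parabolic systems beyond duality*, arXiv:1810.05061.
5. H. L. Cycon, R. G. Froese, W. Kirsch, B. Simon, *Schrödinger Operators*, Springer, 1987.
6. E. DiBenedetto, *Degenerate Parabolic Equations*, Springer, 1993.
7. L. Diening, S. Schwarzacher, B. Stroffolini, A. Verde, *Parabolic Lipschitz truncation and caloric approximation*, arXiv:1606.01706.
8. P. Hajłasz, *Pointwise Hardy inequalities*, Proc. Amer. Math. Soc. 127 (1999), 417–423.
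9. T. Iwaniec, C. Sbordone, *Weak minima of variational integrals*, J. Reine Angew. Math. 454 (1994), 143–161.
10. T. Iwaniec, C. Sbordone, *Quasiharmonic fields*, Ann. Inst. H. Poincaré Anal. Non Linéaire 18 (2001), 519–572.
11. B. Jawerth, R. Rochberg, G. Weiss, *Commutator and other second order estimates in real interpolation theory*, Ark. Mat. 24 (1986), 191–219.
12. W. Kim, J. Kinnunen, *Parabolic Poincaré inequalities and maximal function estimates for systems of partial differential equations*, arXiv:2609.03830.
13. W. Kim, L. Särkiö, *Very weak solutions to degenerate parabolic double-phase systems*, arXiv:2512.15255.
14. J. Kinnunen, J. L. Lewis, *Very weak solutions of parabolic systems of $p$-Laplacian type*, Ark. Mat. 40 (2002), 105–132.
15. J. Kinnunen, O. Martio, *Hardy's inequalities for Sobolev functions*, Math. Res. Lett. 4 (1997), 489–500.
16. J. L. Lewis, *Uniformly fat sets*, Trans. Amer. Math. Soc. 308 (1988), 177–196.
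17. J. L. Lewis, *On very weak solutions of certain elliptic systems*, Comm. Partial Differential Equations 18 (1993), 1515–1537.
18. Z. Shen, J. Wallace, *Uniform $W^{1,p}$ estimates and large-scale regularity for Dirichlet problems in perforated domains*, arXiv:2209.00192.
19. R. E. Showalter, *Monotone Operators in Banach Space and Nonlinear Partial Differential Equations*, Amer. Math. Soc., 1997.
20. E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
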